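\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\title{Ramanujan Graphs from Newton's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\maketitle

\begin{abstract}
Cohen showed that bipartite Ramanujan multigraphs of every degree and every size can be constructed in deterministic polynomial time. His proof builds on the existence theorem of Marcus, Spielman and Srivastava and on the machinery behind it. We give a short proof of Cohen's theorem from scratch, existence included. The algorithm groups half-edges into vertices greedily, guided by one coefficient of one determinant. The analysis uses only linear algebra and Newton's inequality.
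\end{abstract}

\section{Introduction}

The adjacency matrix of a $d$-regular bipartite graph always has the trivial eigenvalues $d$ and $-d$. The graph is called \emph{Ramanujan} if its other eigenvalues lie in $[-2\sqrt{d-1},2\sqrt{d-1}]$. By the Alon--Boppana bound, no smaller interval is possible for arbitrarily large graphs. Number theory supplies such graphs for special degrees and sizes \cite{LPS,Mar}. Marcus, Spielman and Srivastava used interlacing families to show that they exist for all degrees \cite{MSS1} and, if repeated edges are allowed, for all sizes \cite{MSS4}. Cohen \cite{Coh} turned the second result into an algorithm.

\begin{theorem}[Cohen]\label{main}
There is a deterministic algorithm that, given $d\ge3$ and an even $n\ge2$, runs in time polynomial in $n$ and $d$ and outputs a $d$-regular bipartite multigraph on $n$ vertices whose nontrivial eigenvalues have absolute value less than $2\sqrt{d-1}$.
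\end{theorem}

(For $d=2$, a cycle is already Ramanujan.) Cohen's proof takes from \cite{MSS4} and \cite{FFC} a real-rootedness theorem for products of random swaps, a quadrature argument replacing permutations by Haar orthogonal matrices, and a root bound for finite free convolutions. It then extends the quadrature to partial matchings and recovers their expected characteristic polynomials from a trivariate determinant. Gribinski and Marcus \cite{GM} carried this scheme over to certain biregular graphs. Cohen and Maor \cite{CM} study the configuration model, among others, mainly through finite free probability, and obtain alternative existence proofs. Recent algorithms for signings \cite{JSS,Xu} avoid interlacing, but they work by $2$-lifts and so do not reach every size. A much longer argument \cite{OAI}, which pairs half-edges one at a time, gives non-bipartite Ramanujan graphs for fixed $d$ and large $n$.

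In this paper we prove Theorem~\ref{main} without using any of these results. Instead of adding matchings, we fix the left vertices and assemble each right vertex from $d$ of their half-edges. A partial assembly is scored by one coefficient of $\det(W+tM)$, where $W$ is the diagonal matrix of missing degrees. Bilinearity shows that the score can be kept positive. Newton's inequality shows that the lower coefficients then stay positive as well, and Sylvester's criterion converts this into the eigenvalue bound. The proof needs no expected characteristic polynomials, quadrature or convolutions, and the algorithm never locates a root.

Several ideas are borrowed. Descending a tree by averaging determinants is the strategy of \cite{MSS1,MSS4}, and reading the averages off a determinant with auxiliary variables is due to Cohen \cite{Coh}. Half-edges come from the configuration model \cite{Bol}. The closest argument to ours is Ravichandran's \cite{Rav}, which selects a principal submatrix using derivatives of the characteristic polynomial; where he deletes coordinates, we merge them. Section~\ref{pencils} is classical: it is a coefficient form of Cauchy interlacing, familiar from the theory of G{\aa}rding's cones \cite{Gar}. Lemma~\ref{root} amounts to a known bound on the zeros of a Jacobi polynomial (compare \cite[Section~4]{Rav}). The new points are the choice of weights $W$ and Lemmas~\ref{average} and~\ref{inherit}.

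As in \cite{Coh}, the output may have repeated edges, and the method says nothing about non-bipartite Ramanujan graphs.

\section{Symmetric Pencils}\label{pencils}

We write $f_i$ for the coefficient of $t^i$ in a polynomial $f(t)$.

\begin{lemma}[Newton]\label{newton}
If a real polynomial $u$ has only real roots, then $u_i^2\ge u_{i-1}u_{i+1}$ for all $i\ge1$.
\end{lemma}
\begin{proof}
By Rolle's theorem, $v=u^{(i-1)}$ is zero or has only real roots $\xi$. In the second case $(v')^2-vv''=v^2\sum_\xi(t-\xi)^{-2}$, so in both cases $(v')^2\ge vv''$ on $\mathbb R$. At $t=0$ this says $u_{i-1}u_{i+1}\le\frac{i}{i+1}u_i^2$.
\end{proof}

\begin{definition}
A \emph{pencil} is a matrix $W+tM$, where $W$ and $M$ are real symmetric and $W$ is positive semidefinite.
\end{definition}

\begin{lemma}\label{delete}
Let $f$ be the determinant of a pencil, and let $g$ be the determinant after deleting row $\ell$ and column $\ell$. Then $f_ig_i\ge f_{i+1}g_{i-1}$ for all $i\ge1$.
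\end{lemma}
\begin{proof}
By continuity we may assume that $W$ is positive definite. Write $W=C^TC$ and $M=C^T\operatorname{diag}(\lambda_k)\,C$. Then $f=\det W\prod_k(1+\lambda_kt)$, and Cramer's rule gives
\[
g=f\cdot\bigl((W+tM)^{-1}\bigr)_{\ell\ell}=\sum_k\bigl((C^{-1})_{\ell k}\bigr)^2\,\frac{f}{1+\lambda_kt}.
\]
The claim is linear in $g$, so it suffices to check it for each $u=f/(1+\lambda_kt)$ in place of $g$. Since $f_i=u_i+\lambda_ku_{i-1}$, we have $f_iu_i-f_{i+1}u_{i-1}=u_i^2-u_{i+1}u_{i-1}$, which is nonnegative by Lemma~\ref{newton}.
\end{proof}

\section{The Merging Tree}

Put
\[
N=n/2,\qquad r=N-1,\qquad m=Nd,\qquad \theta=4(d-1),\qquad \rho=d^2-\theta=(d-2)^2.
\]
Take $N$ left vertices with $d$ half-edges each, and let $E$ be the set of all $m$ half-edges. A partition of $E$ into blocks $B_1,\dots,B_N$ of size $d$ defines a $d$-regular bipartite multigraph: the blocks are the right vertices, and each half-edge joins its left vertex to its block.

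Let $K$ be the $E\times E$ matrix whose entry is $1$ when the two half-edges have the same left vertex (so also on the diagonal) and $0$ otherwise. Its eigenvalues are $d$, with multiplicity $N$, and $0$. Let $\one$ be the all-ones vector, and set
\[
M=\theta I-dK+\frac{\rho}{m}\one\one^T.
\]
Then $M\one=0$, and the other eigenvalues of $M$ are $-\rho$, with multiplicity $N-1$, and $\theta$, with multiplicity $(d-1)N$. For a list $L$ of subsets of $E$, let $M[L]$ be the matrix $(\one_B^TM\one_{B'})_{B,B'\in L}$, where $\one_B$ is the indicator vector of $B$. The empty matrix has determinant $1$.

We build the blocks one half-edge at a time. A \emph{node} $\pi$ is a partition of $E$ into
\begin{itemize}
\item a list $F=(B_1,\dots,B_z)$ of \emph{closed} blocks of size $d$, where $0\le z\le r$;
\item an \emph{open} block $S$ with $1\le|S|\le d-1$; and
\item the remaining half-edges, which form a set $X$ and count as singleton blocks.
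\end{itemize}
At the root, $z=0$ and $|S|=1$. A node with $z<r$ has a child $\pi_j$ for each $j\in X$, obtained by merging $j$ into $S$. If this brings $S$ to size $d$, then $S$ is appended to $F$ and the first remaining singleton becomes the open block. A node with $z=r$ is a leaf. It has $d$ half-edges outside its closed blocks, and taking these as $B_N$ gives the \emph{graph of the leaf}.

To each node we attach a pencil and its determinant,
\[
p_\pi(t)=\det\Bigl(\operatorname{diag}\bigl(d-|B|\bigr)_{B\in\pi}+tM[\pi]\Bigr).
\]
Expanding in principal minors,
\begin{equation}\label{expand}
(p_\pi)_i=\sum_{L\subseteq\pi,\ |L|=i}\det M[L]\prod_{B\in\pi\setminus L}\bigl(d-|B|\bigr).
\end{equation}
Only lists $L$ containing all the closed blocks contribute. In particular, $(p_\pi)_z$ is a positive multiple of $\det M[F]$.

\begin{definition}
The \emph{score} of $\pi$ is $\Phi(\pi)=(p_\pi)_r$. A node with $z$ closed blocks is \emph{good} if $(p_\pi)_i>0$ for all $z\le i\le r$.
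\end{definition}

\begin{lemma}\label{leaf}
If every node on the path from the root to a leaf is good, then the nontrivial eigenvalues of the graph of that leaf have absolute value less than $\sqrt\theta$.
\end{lemma}
\begin{proof}
The path contains a node with exactly $z$ closed blocks for each $z\le r$, so $\det M[B_1,\dots,B_z]>0$ for each $z\le r$. By Sylvester's criterion, $M[B_1,\dots,B_r]$ is positive definite.

Let $A$ be the biadjacency matrix, with columns indexed by the blocks. Take a nonzero $y\in\mathbb R^N$ with coordinate sum $0$, and put $x=\sum_iy_i\one_{B_i}$. Then $x^Tx=d\|y\|^2$, $x^TKx=\|Ay\|^2$ and $\one^Tx=0$. Using $M\one=0$,
\[
d\bigl(\theta\|y\|^2-\|Ay\|^2\bigr)=x^TMx=(x-y_N\one)^TM(x-y_N\one)>0,
\]
because $x-y_N\one$ is a nonzero combination of $\one_{B_1},\dots,\one_{B_r}$. So apart from the singular value $d$, which belongs to the constant vector, all singular values of $A$ are less than $\sqrt\theta$. The eigenvalues of the graph are these singular values and their negatives.
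\end{proof}

\begin{lemma}\label{root}
The root is good.
\end{lemma}
\begin{proof}
At the root, $p_\pi(t)=\det((d-1)I+tM)$. Its coefficients have the same signs as those of
\[
c(t)=\det(I+tM)=(1+\theta t)^{(d-1)N}(1-\rho t)^{N-1}.
\]
Differentiating gives $(1+\theta t)(1-\rho t)\,c'=\bigl((d-1)N\theta-(N-1)\rho-(dN-1)\theta\rho t\bigr)c$. Hence, with $c_{-1}=0$ and $c_0=1$,
\[
(i+1)c_{i+1}=\Bigl(\bigl((d-1)N-i\bigr)\theta-(N-1-i)\rho\Bigr)c_i-(dN-i)\theta\rho\,c_{i-1}.
\]
Let $\tau=2(d-1)(d-2)$, so that $0<\tau\le2d^2$ and $\theta\rho=2(d-2)\tau$. We show by induction that $c_i>0$ and $c_i\ge\tau c_{i-1}$ for $0\le i\le N-1$. This is clear for $i=0$. If it holds for some $i\le N-2$, then
\begin{align*}
(i+1)\frac{c_{i+1}}{c_i}&\ge\bigl((d-1)N-i\bigr)\theta-(N-1-i)\rho-2(d-2)(dN-i)\\
&=(N-i)d^2+i\tau+\rho\ \ge\ (i+1)\tau.\qedhere
\end{align*}
\end{proof}

\section{Descending the Tree}

It remains to pass from a good node to a good child. We first find a child with positive score, and then show that any such child is good.

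\begin{lemma}\label{average}
If $\pi$ is not a leaf, then $\sum_{j\in X}\Phi(\pi_j)$ is a positive multiple of $\Phi(\pi)$.
\end{lemma}
\begin{proof}
Let $a=d-|S|\ge1$ and $b=r-z\ge1$, so that $|X|=bd+a$. Put $k=|X|-b=b(d-1)+a\ge d$. Regarding subsets $Y\subseteq X$ as lists of singletons, define
\[
\alpha=\sum_{|Y|=b-1}\det M[F,Y,S],\qquad \beta=\sum_{|Y|=b}\det M[F,Y].
\]
Let $\alpha_j$ and $\beta_j$ be the same sums with $S\cup\{j\}$ in place of $S$ and $X\setminus\{j\}$ in place of $X$. By \eqref{expand},
\[
\Phi(\pi)=(d-1)^k\bigl((d-1)\alpha+a\beta\bigr),\qquad
\Phi(\pi_j)=(d-1)^{k-1}\bigl((d-1)\alpha_j+(a-1)\beta_j\bigr).
\]
Each $Y$ of size $b$ omits $k$ elements of $X$, so $\sum_j\beta_j=k\beta$.

To sum the $\alpha_j$, fix $Y$ of size $b-1$, and let $V$ be the matrix whose columns are the indicator vectors of the blocks in $F$ and $Y$. Then
\[
\Gamma(x,y)=\det\bigl([\,V\ x\,]^TM\,[\,V\ y\,]\bigr)
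\]
is a symmetric bilinear form. It vanishes when $y$ is a column of $V$, and also when $y=\one$, since $M\one=0$. The columns of $V$, the vector $s=\one_S$, and the $k+1$ unit vectors $e_j$ with $j\in X\setminus Y$ add up to $\one$. Therefore $\sum_{j\in X\setminus Y}\Gamma(s,e_j)=-\Gamma(s,s)$, and
\[
\sum_{j\in X\setminus Y}\Gamma(s+e_j,s+e_j)=(k-1)\,\Gamma(s,s)+\sum_{j\in X\setminus Y}\Gamma(e_j,e_j).
\]
Summing over $Y$ gives $\sum_j\alpha_j=(k-1)\alpha+b\beta$. Finally, $(d-1)b+(a-1)k=(k-1)a$, so
\[
\sum_{j\in X}\Phi(\pi_j)=(d-1)^{k-1}(k-1)\bigl((d-1)\alpha+a\beta\bigr)=\frac{k-1}{d-1}\,\Phi(\pi).\qedhere
\]
\end{proof}

\begin{lemma}\label{inherit}
If $\pi$ is good and its child $\pi_j$ has positive score, then $\pi_j$ is good.
\end{lemma}
\begin{proof}
Write $p=p_\pi$ and $q=p_{\pi_j}$, and let $z<r$ be the number of closed blocks of $\pi$. In the pencil of $\pi$, add row $j$ to row $S$ and column $j$ to column $S$. The result is again a pencil with determinant $p$. Delete row and column $j$, and call the new determinant $h$. Then delete row and column $S$ as well, and call the determinant $g$.

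The pencil defining $h$ differs from that of $\pi_j$ in one entry: the diagonal weight of the merged block is $(d-|S|)+(d-1)$ instead of $d-|S|-1$. So $g$ also arises from the pencil of $\pi_j$ by one deletion, and $h=q+dg$. Lemma~\ref{delete} gives, for $i\ge1$,
\[
\text{(a) }\ p_ih_i\ge p_{i+1}h_{i-1},\qquad
\text{(b) }\ h_ig_i\ge h_{i+1}g_{i-1},\qquad
\text{(c) }\ q_ig_i\ge q_{i+1}g_{i-1}.
\]
In the pencils of $h$ and $g$, the weights are diagonal and vanish exactly on $F$. As in \eqref{expand}, $h_z$ and $g_z$ are therefore positive multiples of $\det M[F]$, which is positive because $p_z>0$.

Since $p_z,\dots,p_r>0$, upward induction with (a) gives $h_i>0$ for $z\le i\le r-1$. Upward induction with (b) then gives $g_i>0$ for $z\le i\le r-2$. We also have $g_{r-1}>0$. If $r-1=z$ this is already known, and otherwise it follows from (c) and the hypothesis $q_r>0$:
\[
h_{r-1}g_{r-1}=q_{r-1}g_{r-1}+dg_{r-1}^2\ \ge\ q_rg_{r-2}>0.
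\]
Now downward induction with (c), starting from $q_r>0$, gives $q_i>0$ for $z+1\le i\le r$. If $\pi_j$ has $z+1$ closed blocks, this is all that is required. Otherwise its closed blocks are those of $F$, and $q_z$ is a positive multiple of $\det M[F]>0$.
\end{proof}

\section{Computing the Graph}

\begin{proof}[Proof of Theorem~\ref{main}]
Start at the root, move repeatedly to a child of largest score, and output the graph of the leaf reached. The root is good by Lemma~\ref{root}. At a good node that is not a leaf, the chosen child has positive score by Lemma~\ref{average}, and so it is good by Lemma~\ref{inherit}. By Lemma~\ref{leaf}, the output satisfies the bound $\sqrt\theta=2\sqrt{d-1}$ strictly.

There are $r(d-1)<m$ steps, each comparing fewer than $m$ children. Each score is a coefficient of a polynomial $p_\pi$ of degree at most $m$, which we obtain by evaluating at $t=0,1,\dots,m$ and interpolating. After scaling by $m$, each evaluation is the determinant of an integer matrix of order at most $m$ with $O(\log m)$-bit entries. Such determinants can be computed exactly in polynomial time by Gaussian elimination \cite{Edm}. The whole algorithm thus uses a number of bit operations polynomial in $m=nd/2$.
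\end{proof}

\end{document}
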